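\documentclass[letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.15cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs}
\usepackage{tcolorbox}
\usepackage{xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZT}{\textsf{ZZT}\xspace}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\term}{\texttt{\$}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\parent}{parent}
\def\dd{\mathinner{.\,.}}

\title{ZigZag Trie: An Elementary Construction by Partition Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsf{ZigZag Trie} (\ZZT) of Li et al.\ indexes a text of length $n$ by the strings that are read outward from each position, alternating between right and left. Their main theorem states that this $\cO(n)$-size index can be built in $\cO(n\log n)$ time and $\cO(n)$ space. Its proof goes through two suffix trees, constant-time lowest common ancestor queries, and the conversion of a sorted array into a trie. We give an elementary proof that needs none of these. The trie is grown directly, in the style of Crochemore's partitioning algorithm, by one rule: whenever a set of positions splits in two, shift the smaller half by one position and use it to split other sets two levels deeper. The algorithm is deterministic, and its only tools are sorting and linked lists. It also covers asymmetric contexts, text collections, and bounded-length tries.
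\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{contextual query} asks about the surroundings of a pattern $P$ in a text $T$, that is, about the pairs $(L,R)$ of strings of a common length $q$ for which $LPR$ is a substring of $T$. Such pairs can be reported~\cite{Navarro20,NO26} or counted~\cite{LiCount}. Recently, Li, Gibney, Thankachan, Shah, Loukides, and Pissis~\cite{ZZT} showed that a single tree gathers all of them below one point, and they derived from it indexes for four further types of queries. All four indexes rest on the construction of this tree, which is our subject.

\subsection{The ZigZag Trie}

The \emph{ZigZag string} of position $i$ is $Z_i=T[i]\,T[i+1]\,T[i-1]\,T[i+2]\,T[i-2]\cdots$, read until the text runs out on one side. The \textsf{ZigZag Trie} $\ZZT(T)$ is the compacted trie of these strings.

\begin{example}\label{ex:banana}
For $T=\texttt{banana}$, the strings $Z_1,\ldots,Z_6$ are $\texttt{ba}$, $\texttt{anba}$, $\texttt{naanba}$, $\texttt{annaa}$, $\texttt{naa}$, and $\texttt{a}$. Below its root, $\ZZT(T)$ has three branching nodes, which spell $\texttt{a}$, $\texttt{an}$, and $\texttt{naa}$.
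\end{example}

The ZigZag strings have total length $\Theta(n^2)$, so we cannot afford to read them. The construction in~\cite{ZZT} instead makes any two of them comparable in constant time, and then sorts them. It relies on: (I) a linear-time suffix tree algorithm~\cite{Farach}, run on $T$ and on its reverse; (II) constant-time lowest common ancestor queries~\cite{HT} on both trees; and (III) an algorithm that recovers a trie from a sorted array and the common prefix lengths of its adjacent entries~\cite{Kasai}. Its description is short because the work is done inside these components.

\begin{tcolorbox}[colback=gray!10,colframe=gray!50,title=Why is no auxiliary index needed?]
Suppose that $Z_i$ and $Z_j$ first differ at their $(k+2)$th letter. Move both $i$ and $j$ one step toward the mismatch. The two new strings first differ at their $k$th letter. Hence, if we build the trie from the top down, the positions that must be separated at one level are shifted copies of positions that were separated two levels earlier.
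\end{tcolorbox}

\subsection{Contributions}

\begin{enumerate}
\item We reprove the construction theorem of~\cite[Theorem~3.3]{ZZT}, with the same deterministic bounds and without components (I)--(III). The proof consists of the observation above, one induction, and one halving argument. The refinement technique is due to Hopcroft~\cite{Hopcroft} and Crochemore~\cite{Crochemore}; we prove everything that we use of it.
\item We show that the same algorithm builds the three variants of \ZZT considered in~\cite{ZZT}.
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} contains the algorithm and its analysis. Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Strings.} The text $T=T[1\dd n]$ is over an integer alphabet whose letters fit in a machine word. Space is counted in words. The terminator $\term$ does not occur in $T$ and is smaller than all of its letters. The \emph{offsets} $o_k=(-1)^k\lfloor k/2\rfloor$, for $k\ge1$, form the sequence $0,1,-1,2,-2,\ldots$. Thus $Z_i=T[i+o_1]\,T[i+o_2]\cdots$, ending just before the first index that is not in $[1,n]$. The first $k$ offsets form the interval
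\[
W_k=\{o_1,\ldots,o_k\}=\bigl[\,1-\lceil k/2\rceil,\ \lfloor k/2\rfloor\,\bigr],\qquad W_0=\emptyset.
\]
For a set $H$, we write $H+d$ for $\{h+d:h\in H\}$.

\paragraph{Compacted Tries.} A trie is \emph{compacted} by dissolving its non-root nodes that have a single child. The \emph{string depth} $\sd(v)$ is the length of the string spelled from the root to node $v$. We define $\ZZT(T)$ as the compacted trie of $Z_1\term,\ldots,Z_n\term$, with siblings in lexicographic order. A node stores its string depth and the position $i$ of one leaf below it. Any letter of an edge label can then be read from $T$ in $\cO(1)$ time.

\paragraph{Dictionaries.} To support searches, Li et al.\ attach a dictionary to each branching node of the finished trie. They use the following general fact~\cite{Ruzic}: a static dictionary on $s$ word-size keys, with $\cO(s)$ size and $\cO(1)$ worst-case lookup time, can be built deterministically in $\cO(s\log s)$ time and $\cO(s)$ space. We use it for the same purpose only. It plays no part in computing the trie.

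\section{Constructing the ZigZag Trie}\label{sec:main}

\paragraph{Definitions.} To avoid boundary cases, we close the text into a cycle. Let $N=n+1$, set $T[0]=\term$, and take all positions modulo $N$. For $i\in[0,n]$, let
\[
Y_i=T[i+o_1]\,T[i+o_2]\cdots T[i+o_N].
\]
Since $W_N$ consists of $N$ consecutive integers, $Y_i$ contains exactly one $\term$. It stands at the index $k$ for which $i\equiv-o_k$, so this index determines $i$. Moreover, for $i\geq1$, the string $Y_i$ begins with $Z_i\term$, because the first index to leave $[1,n]$ is $0$ or $n+1$. It will therefore suffice to build the compacted trie of $Y_0,\ldots,Y_n$.

We write $i\sim_k j$ if $Y_i[1\dd k]=Y_j[1\dd k]$, that is, if $T[i+w]=T[j+w]$ for all $w\in W_k$. The next lemma is the only property of ZigZag strings on which the algorithm depends.

\begin{lemma}\label{lem:shift}
Let $k\in[1,N-2]$ and $d=(-1)^k$. If $i\sim_{k+1}j$, then
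\[
i+d\sim_{k-1}j+d
\qquad\text{and}\qquad
\bigl(\,i\sim_{k+2}j\iff i+d\sim_k j+d\,\bigr).
\]
\end{lemma}

\begin{proof}
The first claim holds because $W_{k-1}+d\subseteq W_{k+1}$. Each side of the equivalence now depends on one more letter. The left side says that $T[i+o_{k+2}]=T[j+o_{k+2}]$, and the right side says that $T[i+d+o_k]=T[j+d+o_k]$. These are the same statement, as $o_{k+2}=o_k+d$.
\end{proof}

\paragraph{Construction.} Algorithm~\ref{alg:zzt} maintains a tree whose leaves are sets of positions, called \emph{blocks}, that partition $[0,n]$. Round $k$ cuts the blocks with a list $\cF_k$ of sets, called \emph{splitters}. The first two lists come from the text. Every later list is produced by the cuts made two rounds before it.

\begin{algorithm}[ht]
\caption{The compacted trie of $Y_0,\ldots,Y_n$}\label{alg:zzt}
\begin{algorithmic}[1]
\State create a root of string depth $0$ whose only child is the block $[0,n]$
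\State for $k=1,2$, let $\cF_k$ be the partition of $[0,n]$ by the letter $Y_i[k]$; all other lists start empty\label{line:init}
\For{$k=1,\ldots,N$}
  \For{each splitter $S$, removed in turn from $\cF_k$,}
    \For{each block $X$ with $\emptyset\neq X\cap S\neq X$}
      \State if $\sd(\parent(X))<k-1$, insert a node of string depth $k-1$ just above $X$\label{line:node}
      \State replace the leaf $X$ by two sibling leaves, $X\cap S$ and $X\setminus S$\label{line:split}
      \State let $H$ be the smaller of the two ($X\cap S$ on a tie), and add the set $H-(-1)^k$ to $\cF_{k+2}$\label{line:half}
    \EndFor
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{example}[Cont'd from Example~\ref{ex:banana}]
For $T=\texttt{banana}$, we have $N=7$, and all blocks are singletons after four rounds.
\[
\begin{array}{cllc}
\toprule
k & \cF_k & \text{Sets } H \text{ chosen} & \text{Node inserted}\\
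\midrule
1 & \{0\},\{2,4,6\},\{1\},\{3,5\} & \{0\},\{2,4,6\},\{1\} & \text{none}\\
2 & \{6\},\{1,3,5\},\{0\},\{2,4\} & \{6\}, \text{ from } \{2,4,6\} & \texttt{a}\\
3 & \{1\},\{0,3,5\},\{2\} & \{2\}, \text{ from } \{2,4\} & \texttt{an}\\
4 & \{5\} & \{5\}, \text{ from } \{3,5\} & \texttt{naa}\\
\bottomrule
\end{array}
\]
For instance, round $2$ chooses $H=\{6\}$ and adds $\{5\}$ to $\cF_4$. In round $4$, this splitter separates $Z_5$ from $Z_3$, although no letter of either string is read in that round.
\end{example}

\begin{lemma}\label{lem:correct}
After round $k$, the blocks are the classes of $\sim_k$. Up to the order of siblings, the tree is the compacted trie of the strings $Y_i[1\dd k]$.
\end{lemma}

\begin{proof}
We prove the first claim by induction on $k$. The initial block is the only class of $\sim_0$. Blocks never merge, so it is enough to consider positions $i\sim_{k-1}j$. Round $k$ separates them precisely when some splitter in $\cF_k$ contains exactly one of them. We must show that this happens if and only if $i\not\sim_k j$. For $k\le2$, this holds by Line~\ref{line:init}.

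For $k\ge3$, put $d=(-1)^k$, $i'=i+d$, and $j'=j+d$. Lemma~\ref{lem:shift}, applied with $k-2$, gives $i'\sim_{k-3}j'$. So $i'$ and $j'$ share a block when round $k-2$ begins. Then
\begin{align*}
&\text{some splitter in $\cF_k$ contains exactly one of $i,j$}\\
\iff{}&\text{some $H$ chosen in round $k-2$ contains exactly one of $i',j'$}\\
\iff{}&\text{round $k-2$ separates $i'$ from $j'$}\\
\iff{}&i'\not\sim_{k-2}j'\\
\iff{}&i\not\sim_k j.
\end{align*}
The first equivalence is Line~\ref{line:half}. The second holds because every $H$ is a block when it is chosen, and a split that separates $i'$ from $j'$ puts one of them in each half. The third is the induction hypothesis, and the fourth is Lemma~\ref{lem:shift}.

Now consider the tree. Round $1$ makes the classes of $\sim_1$ the children of the root. When a round $k\ge2$ begins, all internal nodes have string depth below $k-1$. Hence Lines~\ref{line:node}--\ref{line:split} replace each class of $\sim_{k-1}$ that splits by a single node of string depth $k-1$, whose children are the classes of $\sim_k$ inside it. Other leaves stay in place. This is exactly how a compacted trie changes when each of its strings gains a $k$th letter.
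\end{proof}

\paragraph{Complexity.} Let $\|\cF_k\|$ denote the total size of the splitters ever placed in $\cF_k$.

\begin{lemma}\label{lem:cost}
Algorithm~\ref{alg:zzt} can be implemented in $\cO(n\log n)$ time and $\cO(n)$ space.
\end{lemma}

\begin{proof}
Store the tree by parent pointers. Store each block as a doubly linked list with a size counter, and let each position point to its block and to its list cell. To process $S$, scan it and append each element to a temporary list attached to its block. This produces the nonempty sets $X\cap S$. If $|X\cap S|<|X|$, move these elements to a new block and let the old block serve as $X\setminus S$. Copying $H$ is affordable, since $|H|\le|X\cap S|$. Finally, clear the temporary lists. Thus $S$ is processed in $\cO(|S|)$ time.

\emph{Time.} Line~\ref{line:init} takes two sorts and gives $\|\cF_1\|=\|\cF_2\|=N$. Each time a position belongs to $H$, the size of its block is at least halved, so this happens at most $\log_2N$ times. Therefore $\sum_k\|\cF_k\|\le 2N+N\log_2N$.

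\emph{Space.} The sets $H$ produced by one splitter $S$ have total size at most $\sum_X|X\cap S|=|S|$. Hence $\|\cF_{k+2}\|\le\|\cF_k\|$, and so $\|\cF_k\|\le N$ for all $k$. At most three lists are nonempty at any time. There are at most $N-1$ splits, and each adds at most two nodes to the tree.
\end{proof}

\paragraph{Main Result.} Lemmas~\ref{lem:correct} and~\ref{lem:cost} yield the theorem of Li et al.

\begin{theorem}\label{the:main}
Given a text $T$ of length $n$, a deterministic algorithm builds $\ZZT(T)$ in $\cO(n\log n)$ time and $\cO(n)$ space. The result has size $\cO(n)$ and gives access to a child by its first letter in $\cO(1)$ time.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:zzt}, storing in each inserted node an arbitrary element of $X$. By Lemma~\ref{lem:correct} with $k=N$, we obtain the compacted trie of $Y_0,\ldots,Y_n$. No two of these strings have $\term$ at the same index, so each $\term$ lies on a leaf edge. Delete leaf $0$, which is a child of the root, and shorten every other leaf edge to end at its $\term$. That is, give leaf $-o_k$ string depth $k$, for $k\in[2,N]$. The tree now spells $Z_1\term,\ldots,Z_n\term$. Sorting its $\cO(n)$ edges by parent and first letter puts the siblings in order. The dictionaries of Section~\ref{sec:prelim} have $\cO(n)$ keys in total, so they fit within the stated bounds.
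\end{proof}

The output is the same data structure as in~\cite{ZZT}, so the query algorithms given there apply unchanged. One traversal also yields their ZigZag array and ZigZag LCP array.

\paragraph{Generalization to Asymmetric Context Lengths.} Fix constant integers $\alpha,\beta\ge1$, and let $p=\alpha+\beta$. In this variant, $o_1=0$, and the subsequent offsets alternately extend $W_k$ by $\beta$ positions to the right and by $\alpha$ positions to the left, one position at a time. Put $d_k=\beta$ if $o_k>0$, and $d_k=-\alpha$ otherwise. Any $p$ consecutive steps after the first add $\beta$ positions on the right and $\alpha$ on the left. Hence
\[
o_{k+p}=o_k+d_k\qquad\text{and}\qquad W_{k-1}+d_k\subseteq W_{k+p-1}.
\]
These are the two facts used in Lemma~\ref{lem:shift}, which thus holds with $k+p-1$, $k+p$, and $d_k$ in place of $k+1$, $k+2$, and $d$. Accordingly, Line~\ref{line:init} initializes the first $p$ lists, and Line~\ref{line:half} adds $H-d_k$ to $\cF_{k+p}$. The proof of Lemma~\ref{lem:correct} now refers to round $k-p$. The splitters have total size at most $pN+N\log_2N$, and at most $p+1$ lists are nonempty at any time. So Theorem~\ref{the:main} holds for this variant.

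\paragraph{Generalization to Collections and Bounded Lengths.} Lemmas~\ref{lem:shift}--\ref{lem:cost} hold for every cyclic string. For nonempty texts $T_1,\ldots,T_c$, we use the cycle $\term_1T_1\term_1\cdots\term_cT_c\term_c$, which is at most three times as long as the collection. If $i$ lies in $T_t$, then $Y_i$ begins with the ZigZag string of $i$ followed by $\term_t$. This prefix determines $i$: if it has length $k$, then the sign of $o_k$ tells which copy of $\term_t$ is at position $i+o_k$. We delete the subtrees of the root that start with a terminator, and we shorten the leaf edges as before.

For ZigZag strings truncated to $B\le n$ letters, we stop after round $B$. By Lemma~\ref{lem:correct}, the tree is then the compacted trie of the strings $Y_i[1\dd B]$, with equal strings sharing a leaf. We finish as before, appending $\term$ to the leaves that have not reached one.

\section{Related Work}\label{sec:related}

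Contextual pattern matching originates with Navarro~\cite{Navarro20}. Later work treats counting and mining~\cite{LiCount}, and optimal-time reporting in compressed space~\cite{NO26}. The \ZZT, its variants, and the statement of Theorem~\ref{the:main} are due to Li et al.~\cite{ZZT}. We know of no other construction than theirs. The suffix trees in it can be traded for suffix arrays with LCP and range-minimum structures, but one still has to index the text in both directions before sorting can begin.

Processing only the smaller half of a split goes back to Hopcroft~\cite{Hopcroft}, and the list-based splitting step is standard~\cite{PT}. Closest to our algorithm is that of Crochemore~\cite{Crochemore}, which finds repetitions by grouping positions according to the length-$k$ substrings that start at them, for increasing $k$. It is known to yield the suffix tree in $\cO(n\log n)$ time; see Franek, Smyth, and Xiao~\cite{FSX}. Partition refinement has also been used to sort the states of automata~\cite{Becker}. Closing a text into a cycle with a terminator is familiar from the Burrows--Wheeler transform~\cite{BW}.

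Crochemore's algorithm exploits the fact that deleting the first letter of a suffix leaves another suffix. ZigZag strings lack this property. Our contribution is to notice that Lemma~\ref{lem:shift}, a two-level analogue of a suffix link whose direction alternates, can take its place. Indeed, with offsets $0,1,2,\ldots$, $p=1$, and $d_k=1$, Algorithm~\ref{alg:zzt} is essentially Crochemore's. The whole construction of \ZZT is therefore about as involved as one elementary suffix tree construction, whereas the earlier proof takes two suffix trees as its starting point.

\section{Conclusion}\label{sec:conclusion}

We showed that \ZZT can be grown directly from the text by partition refinement, with a short and elementary analysis. The asymptotic bounds are those of~\cite{ZZT}. In the experiments reported there, building \ZZT dominates the preprocessing time. We have not implemented our algorithm, and it remains to be seen whether dropping the auxiliary indexes also helps in practice.

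\end{document}
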